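\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,mathtools,amssymb,bm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\anl}{a_{\mathrm{nl}}}
\newcommand{\acov}{a_{\mathrm{cov}}}
\newcommand{\aosc}{a_{\mathrm{osc}}}
\newcommand{\asm}{a_{\mathrm{sm}}}
\newcommand{\dP}{d_{\mathrm P}}
\newcommand{\bx}{\bm{x}}
\newcommand{\be}{\bm{e}}
\newcommand{\br}{\bm{r}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bL}{\bm{L}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bU}{\bm{U}}
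\newcommand{\bV}{\bm{V}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bDelta}{\bm{\Delta}}
\newcommand{\beps}{\bm{\epsilon}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Pathwise Proof of the Weak Convergence Rate for\\
Partial-Sum Processes of Nonlinear Stochastic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cumulative errors of a stochastic approximation algorithm, once
normalized, converge to a Brownian motion. Li, Liang, and Zhang recently
bounded the Prokhorov distance in this limit theorem by four terms, which
reflect covariance stabilization, finite noise moments, algorithmic
smoothing, and nonlinearity. We give a short proof of their theorem, with the
same exponents and logarithmic factors. It rests on a deterministic
inequality: up to time $T$, the cumulative error stays within a constant
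multiple of the oscillation of the cumulative input over windows of length
$T^\alpha$, apart from an initialization term, of its linear prediction. Here
$\alpha$ is the step-size exponent. The Skorokhod embedding that produces the
Brownian motion also controls this oscillation. No estimate of matrix
products, blocking of the recursion, or Fuk--Nagaev inequality is needed, and
the conditional moment assumption on the noise can be weakened to an
unconditional one.
\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications.}
Primary 60F17; secondary 62L20, 60G42.

\section{Introduction}

Stochastic approximation (SA) locates the root of an unknown function by
making one small correction for each noisy observation \cite{RM}. With slowly
decreasing step sizes, the average of the iterates is an asymptotically
efficient estimator of the root \cite{Ruppert,PJ}. Online confidence
intervals for this estimator can be built from the whole sequence of running
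averages. Their validity rests on a functional central limit theorem (FCLT)
for the normalized partial sums $\bPhi_T$ of the iterate errors
\cite{Lee,LLZ23}.

Li, Liang, and Zhang \cite[Theorem~3.1]{LLZ} made this FCLT quantitative.
Their proof expands the partial sums in the noise variables, with
coefficients that are sums of products of update matrices. Since the
coefficients depend on the endpoint of the sum, the resulting error is not a
martingale. It is split into a martingale, which is treated through
asymptotics of the coefficients, and a correction, which is treated by a
blocking argument. Each piece receives its own tail bound. Only then is the
noise coupled with Brownian motion. The coupling, however, already describes
the noise on short time windows, and the recursion has a short memory. This
suggests the question we address:
\begin{center}
\emph{Can the rate be read off from the Brownian coupling of the noise alone,\\
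with a purely deterministic treatment of the recursion?}
\end{center}

\subsection{Our contributions}

We show that it can, and we reprove \cite[Theorem~3.1]{LLZ} in full. Let
$\bDelta_t$ be the iterate error, $\bG$ the Jacobian at the root, and $\bN_n$
the sum of the first $n$ inputs to the linearized recursion. For step sizes
$\eta t^{-\alpha}$ and any integer $K\ge T^\alpha$, Lemma~\ref{lem:path} gives
\[
 \max_{n\le T}\Bigl\|\sum_{t=1}^n\bDelta_{t+1}-\bG^{-1}\bN_n\Bigr\|
 \le C\Bigl\{\underbrace{\norm{\bDelta_1}}_{\text{initialization}}
 +\underbrace{\max_{m,n\le T,\ |n-m|\le K}\norm{\bN_n-\bN_m}}_{\text{input oscillation}}\Bigr\}
\]
for every input sequence. The reason is that the partial sums themselves obey
a stable recursion, whose moving target is $\bG^{-1}\bN_n$. The proof consists
of summation by parts and one induction.

We then take $K$ to be the accuracy of the clock in the Skorokhod embedding.
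A single estimate for Brownian increments at this scale bounds both the
coupling error and the input oscillation. Finally, we observe that noise
moments beyond the fourth never affect the order of the final bound. This
leaves only one moment regime to consider.

The rate itself is due to \cite{LLZ}, and we do not revisit the lower bounds
of that paper. The pathwise inequality and the resulting proof are our
contribution. From the literature we use only the textbook Skorokhod
embedding and classical inequalities, which are stated in
Section~\ref{sec:tools}.

\subsection{Notation}

Boldface letters denote vectors and matrices, and $\norm{\cdot}$ is the
Euclidean or operator norm. For a path $f$ on $[0,1]$, put
$\norm{f}_\infty=\sup_r\norm{f(r)}$. For a scalar or vector sequence
$z_0,\ldots,z_T$, put
\[
 \omega_K(z)\coloneqq\max\{\norm{z_n-z_m}:0\le m,n\le T,\ |n-m|\le K\}.
\]
The letter $C$ stands for a finite constant that does not depend on $T$ or
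$K$ and may differ between occurrences.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:main} states
the theorem and compares the two proofs. Section~\ref{sec:proof} gives the
proof, whose embedding step is carried out in Appendix~\ref{app:coupling}.
Section~\ref{sec:related} reviews related work, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The recursion and its partial-sum path}

Let $(\xi_t)_{t\ge1}$ be observations generating the filtration
$(\cF_t)_{t\ge0}$. Let $H(\bx,\xi)$ be an update map whose mean field
$g:\R^d\to\R^d$ vanishes at $\bx^\star$. From a deterministic $\bx_1$, the
algorithm computes $\bx_{t+1}=\bx_t-\eta_tH(\bx_t,\xi_t)$. With the matrix
$\bG$ of Assumption~\ref{ass:field} below, write
\[
 \bDelta_t=\bx_t-\bx^\star,\qquad
 \beps_t=g(\bx_t)-H(\bx_t,\xi_t),\qquad
 \br_t=g(\bx_t)-\bG\bDelta_t .
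\]
Then
\begin{equation}
 \bDelta_{t+1}=(\bI-\eta_t\bG)\bDelta_t+\eta_t(\beps_t-\br_t).
 \label{eq:sa}
\end{equation}
Put $\bU_n=\sum_{t=1}^n\beps_t$. The SA path $\bPhi_T$ and the noise path
$\bM_T$ are the piecewise affine functions on $[0,1]$ with grid values
\[
 \bPhi_T(n/T)=\frac1{\sqrt T}\sum_{t=1}^n\bDelta_{t+1},\qquad
 \bM_T(n/T)=\frac{\bU_n}{\sqrt T},\qquad 0\le n\le T.
\]

\subsection{Path-space metrics}

The Prokhorov distance $\dP(X,Y)$ between the laws of two random paths is the
infimum of those $\delta>0$ for which
$\Pp(X\in\Gamma)\le\Pp(Y\in\Gamma^\delta)+\delta$ and
$\Pp(Y\in\Gamma)\le\Pp(X\in\Gamma^\delta)+\delta$ for all Borel sets
$\Gamma$. Here $\Gamma^\delta$ is the open $\delta$-neighborhood of $\Gamma$.
In \cite{LLZ}, neighborhoods are taken in the $J_1$ metric
\[
 d_{\mathrm S}(f_1,f_2)=\inf_\lambda\Bigl\{\sup_{s<t}
 \Bigl|\log\frac{\lambda(t)-\lambda(s)}{t-s}\Bigr|
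 \vee\norm{f_1\circ\lambda-f_2}_\infty\Bigr\}\le\norm{f_1-f_2}_\infty
\]
on $D([0,1],\R)$, where $\lambda$ ranges over increasing homeomorphisms of
$[0,1]$. We use only the triangle inequality for $\dP$ and the following
immediate consequence of its definition:
\begin{equation}
 \Pp(\norm{X-Y}_\infty>\varepsilon)\le\varepsilon'
 \quad\Longrightarrow\quad \dP(X,Y)\le\varepsilon+\varepsilon'.
 \label{eq:coupling}
\end{equation}
Everything below therefore holds both for $d_{\mathrm S}$ and for the uniform
metric on $C([0,1],\R)$.

\subsection{Model assumptions}

The assumptions are those of \cite{LLZ}, except that
Assumption~\ref{ass:noise} is weaker.

\begin{assumption}[Mean field]
\label{ass:field}
All eigenvalues of $\bG\in\R^{d\times d}$ have positive real part. The
quantity $\norm{g(\bx)-\bG(\bx-\bx^\star)}$ is at most $C_{\mathrm{bd}}$
everywhere, and at most $C_{\mathrm{sm}}\norm{\bx-\bx^\star}^2$ on a ball of
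radius $\delta_g>0$ around $\bx^\star$.
\end{assumption}

\begin{assumption}[Step sizes]
\label{ass:step}
We have $\eta_t=\eta t^{-\alpha}$, where $\eta>0$ and $1/2<\alpha<1$.
\end{assumption}

\begin{assumption}[Noise]
\label{ass:noise}
The pairs $(\beps_t,\cF_t)$ form a martingale-difference sequence, and
$\sup_t\E\norm{\beps_t}^p<\infty$ for some $p>2$.
\end{assumption}

\begin{assumption}[Covariance stabilization]
\label{ass:cov}
For some positive-semidefinite $\bS$, some $\gamma>0$, and all $T\ge2$,
\[
 \E\max_{0\le n\le T}\Bigl\|\sum_{t=1}^n
 \E[\beps_t\beps_t^\top\mid\cF_{t-1}]-n\bS\Bigr\|\le C_ST^{1-3\gamma}.
\]
\end{assumption}

\begin{assumption}[Iterate moments]
\label{ass:iter}
For some $q\in[1,p/2]$ and all $t\ge1$, we have
$\E\norm{\bDelta_t}^{2q}\le C_\Delta\eta_t^q$.
\end{assumption}

The limit process is $\bZ_\star=\bG^{-1}\bS^{1/2}\bm W_\star$, with
$\bm W_\star$ a standard Brownian motion in $\R^d$.

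\section{Main Result}
\label{sec:main}

\begin{theorem}[Rate in the FCLT; Theorem~3.1 of \cite{LLZ}]
\label{thm:main}
Let Assumptions~\ref{ass:field}--\ref{ass:iter} hold, and set
\[
 \acov=\gamma,\qquad \aosc=\frac{p-2}{2(p+1)},\qquad
 \asm=\frac{1-\alpha}{2},\qquad \anl=\frac{(\alpha-1/2)q}{q+1}.
\]
Given $\btheta\in\R^d$, there is a constant $C$ such that, for all integers
$T\ge2$,
\begin{equation}
 \dP(\btheta^\top\bPhi_T,\btheta^\top\bZ_\star)
 \le C\Bigl\{\bigl(T^{-\acov}+T^{-\aosc}+T^{-\asm}\bigr)\sqrt{\log T}
 +T^{-\anl}\Bigr\}.
 \label{eq:main}
\end{equation}
\end{theorem}

\noindent\textit{\textbf{One scale for three rates.}}
The first three terms come from one window length $K\approx T^{1-2a}$.
Brownian motion oscillates by about $\sqrt{K\log T}$ over such windows, which
is $T^{-a}\sqrt{\log T}$ after normalization. The window has to cover the
predictable error of the embedding clock, the random error of that clock, and
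the memory $T^\alpha$ of the recursion. These three requirements read
$a\le\acov$, $a\le\aosc$, and $a\le\asm$.

\medskip
\noindent\textit{\textbf{Scope.}}
The original theorem requires an almost sure uniform bound on
$\E[\norm{\beps_t}^p\mid\cF_{t-1}]$. Assumption~\ref{ass:noise} also admits
multiplicative noise. For instance, it holds if this conditional moment is at
most $C(1+\norm{\bDelta_t}^p)$ and Assumption~\ref{ass:iter} holds with
$q=p/2$. The proof in \cite{LLZ} ends by noting that the last term of
\eqref{eq:main} can be dropped for exactly linear recursions. That variant is
not part of the theorem, but we recover it in Appendix~\ref{app:linear}.

\medskip
\noindent\textit{\textbf{Comparison with the original proof.}}
The table shows what replaces each part of the argument in \cite{LLZ}. Lemma
numbers in the middle column refer to that paper.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
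\begin{tabular}{@{}p{0.19\textwidth}p{0.43\textwidth}p{0.29\textwidth}@{}}
\toprule
Task & Proof in \cite{LLZ} & This proof\\
\midrule
Stability & Jordan-form bounds on matrix products and contraction sums
 (Lemmas 4.7, 4.8) & One-step contraction in a Lyapunov norm\\
Smoothing error & Coefficient asymptotics, adaptive blocks, and Fuk--Nagaev
 tails (Lemmas 4.2, 4.3, 4.9, 4.10) & One deterministic inequality\\
Brownian coupling & Filtration-preserving embedding, with separate cases for
 zero variance, $p\le4$, and $p>4$ (Lemmas 4.5, 4.11) & Textbook embedding,
 with a single case\\
Nonlinearity & Minkowski and Markov inequalities & The same\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of the Upper Bound}
\label{sec:proof}

After listing the classical tools, we prove the pathwise inequality, state
the coupling of the noise, and combine the two.

\subsection{Probability tools}
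\label{sec:tools}

If $D_1,\ldots,D_T$ are real martingale differences and $1\le\nu\le2$, then
Doob's inequality and the von Bahr--Esseen inequality \cite{vBE} give
\begin{equation}
 \Pp\Bigl(\max_{n\le T}\Bigl|\sum_{j=1}^nD_j\Bigr|>x\Bigr)
 \le2x^{-\nu}\sum_{j=1}^T\E|D_j|^\nu,\qquad x>0.
 \label{eq:vbe}
\end{equation}
For a standard Brownian motion $W$, the reflection principle gives
\begin{equation}
 \Pp\Bigl(\sup_{0\le v\le t}|W(v)|>x\Bigr)\le2e^{-x^2/(2t)},\qquad x,t>0.
 \label{eq:reflection}
\end{equation}

\begin{lemma}[Skorokhod embedding; {\cite[Theorem~A.1]{HH}}]
\label{lem:embed}
Let $(Y_j)$ be square-integrable real martingale differences. Some
probability space carries a standard Brownian motion $W$, random times
$0=\tau_0\le\tau_1\le\cdots$, and a filtration $(\cG_j)$ with the following
properties. The variables $Y_j'=W(\tau_j)-W(\tau_{j-1})$ and
$\rho_j=\tau_j-\tau_{j-1}$ are $\cG_j$-measurable, the sequence $(Y_j')$ has
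the law of $(Y_j)$, and, for each $\nu\ge1$,
\begin{gather*}
 \E[\rho_j\mid\cG_{j-1}]=\E[(Y_j')^2\mid\cG_{j-1}],\\
 \E[\rho_j^\nu\mid\cG_{j-1}]\le C_\nu\E[|Y_j'|^{2\nu}\mid\cG_{j-1}]
 =C_\nu\E[|Y_j'|^{2\nu}\mid Y_1',\ldots,Y_{j-1}'].
\end{gather*}
\end{lemma}

\subsection{Pathwise analysis of the recursion}

Nothing in this subsection is random.

\begin{lemma}[Pathwise inequality]
\label{lem:path}
Suppose that the eigenvalues of $\bG$ have positive real part and that
$\eta_t=\eta t^{-\alpha}$ with $\eta>0$ and $0<\alpha<1$. Let $\bN_0=0$, let
$\bDelta_1,\bN_1,\ldots,\bN_T\in\R^d$ be arbitrary, and define
\begin{equation}
 \bDelta_{t+1}=(\bI-\eta_t\bG)\bDelta_t+\eta_t(\bN_t-\bN_{t-1}),
 \qquad1\le t\le T.
 \label{eq:rec}
\end{equation}
Then, for every integer $K\ge T^\alpha$,
\[
 \max_{0\le n\le T}\Bigl\|\sum_{t=1}^n\bDelta_{t+1}-\bG^{-1}\bN_n\Bigr\|
 \le C\{\norm{\bDelta_1}+\omega_K(\bN)\},
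\]
where $C$ depends only on $\bG$, $\eta$, and $\alpha$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_K(\bN)$ and $w=\norm{\bDelta_1}+\omega$.

\smallskip
\noindent\textit{Step 1: A recursion for the partial sums.}
Put $\bV_n=\sum_{t=1}^n\bDelta_t$ and
$\kappa_t=\{t^\alpha-(t-1)^\alpha\}/\eta$. The numbers $\kappa_t$ decrease to
zero, and $\sum_{t=1}^n\kappa_t=1/\eta_n$. With the convention $1/\eta_0=0$,
dividing \eqref{eq:rec} by $\eta_t$ gives
\[
 \frac{\bDelta_{t+1}}{\eta_t}-\frac{\bDelta_t}{\eta_{t-1}}
 =(\bN_t-\bN_{t-1})-\bG\bDelta_t+\kappa_t\bDelta_t .
\]
Summing over $t\le n$ yields
\begin{equation}
 \bV_{n+1}-\bV_n=\eta_n\Bigl\{\bN_n-\bG\bV_n
 +\sum_{t=1}^n\kappa_t(\bV_t-\bV_{t-1})\Bigr\},\qquad1\le n\le T.
 \label{eq:V}
\end{equation}

\noindent\textit{Step 2: Subtracting a moving average.}
Set $\bN_j=0$ for $j<0$, and define
\[
 \bL_n=\frac1K\sum_{i=1}^K\bG^{-1}\bN_{n-i},\qquad
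 \be_n=\bV_n-\bL_n,\qquad0\le n\le T+1.
\]
Then $\be_0=0$ and $\be_1=\bDelta_1$. For $0\le n\le T$, the definition of
$\omega$ gives
\begin{equation}
 \norm{\bN_n-\bG\bL_n}\le\omega,\qquad
 \norm{\bL_{n+1}-\bL_n}=\frac{\norm{\bG^{-1}(\bN_n-\bN_{n-K})}}K
 \le\frac{\norm{\bG^{-1}}\,\omega}K .
 \label{eq:L}
\end{equation}
Substituting $\bV=\bL+\be$ in \eqref{eq:V}, we obtain
\begin{equation}
 \be_{n+1}=(\bI-\eta_n\bG)\be_n+\eta_n(\bm b_n+\bm f_n),
 \label{eq:e}
\end{equation}
where
\begin{align*}
 \bm b_n&=\sum_{t=1}^n\kappa_t(\be_t-\be_{t-1})
 =\kappa_n\be_n+\sum_{t=1}^{n-1}(\kappa_t-\kappa_{t+1})\be_t,\\
 \bm f_n&=\bN_n-\bG\bL_n+\sum_{t=1}^n\kappa_t(\bL_t-\bL_{t-1})
 -\frac{\bL_{n+1}-\bL_n}{\eta_n}.
\end{align*}
Since $K\eta_n\ge\eta$, the bounds \eqref{eq:L} imply
$\norm{\bm f_n}\le\omega+2\norm{\bG^{-1}}\omega/(K\eta_n)\le Cw$.

\smallskip
\noindent\textit{Step 3: Contraction.}
The positive-definite matrix
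$\bP=\int_0^\infty e^{-s\bG^\top}e^{-s\bG}\,\mathrm ds$ satisfies
$\bG^\top\bP+\bP\bG=\bI$. In the norm $|\bx|=(\bx^\top\bP\bx)^{1/2}$, we
therefore have $|(\bI-h\bG)\bx|^2=|\bx|^2-h\norm{\bx}^2+h^2|\bG\bx|^2$. Hence
there are $\mu>0$ and $t_0\ge1$, depending only on $\bG,\eta,\alpha$, such
that
\[
 |(\bI-\eta_n\bG)\bx|\le(1-2\mu\eta_n)|\bx|
 \quad\text{and}\quad\kappa_n\le\mu
 \qquad\text{for all }n\ge t_0,\ \bx\in\R^d.
\]
Let $m_n=\max_{t\le n}|\be_t|$. In the second expression for $\bm b_n$, the
weights are nonnegative and sum to $\kappa_1$. Thus \eqref{eq:e} gives
$m_{n+1}\le C(m_n+w)$, and so $m_n\le Cw$ for $n\le\min\{t_0,T+1\}$.

For $t_0\le n\le T$, the weights with $t\ge t_0$ sum to
$\kappa_{t_0}\le\mu$. Therefore $|\bm b_n|\le\kappa_1m_{t_0}+\mu m_n$, and
\eqref{eq:e} gives
\[
 |\be_{n+1}|\le(1-\mu\eta_n)\,m_n+\mu\eta_n\,C_1w
\]
for a constant $C_1$, which we take large enough that $m_{t_0}\le C_1w$. The
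right side is a convex combination of $m_n$ and $C_1w$. By induction,
$m_{T+1}\le C_1w$. The lemma now follows from \eqref{eq:L} and the identity
\[
 \sum_{t=1}^n\bDelta_{t+1}-\bG^{-1}\bN_n
 =\be_{n+1}-\bDelta_1+(\bL_{n+1}-\bL_n)+\bG^{-1}(\bG\bL_n-\bN_n).
 \qedhere
\]
\end{proof}

\subsection{The noise martingale}

The next lemma is the usual Skorokhod coupling. We state it so that each
partial sum is compared with Brownian motion throughout a window.

\begin{lemma}[Coupling on a window]
\label{lem:window}
Let $2<s\le4$, $0<a\le(s-2)/\{2(s+1)\}$, $T\ge2$, and
$K=\lceil T^{1-2a}\rceil$. Let $(Y_j,\cF_j)$ be real martingale differences,
and put $X_n=\sum_{j=1}^nY_j$ and $v_j=\E[Y_j^2\mid\cF_{j-1}]$. Suppose that
$0\le\sigma^2\le B$ and
\[
 \sup_j\E|Y_j|^s\le B,\qquad
 \E\max_{n\le T}\Bigl|\sum_{j=1}^nv_j-\sigma^2n\Bigr|\le BT^{1-3a}.
\]
Then a copy of $(X_n)$ can be coupled with a standard Brownian motion $W$ so
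that, with probability at least $1-CT^{-a}$,
\begin{equation}
 |X_n-W(\sigma^2t)|\le C\sqrt{K\log T}
 \quad\text{for all }n\in\{0,\ldots,T\},\ t\in[0,T]\text{ with }|t-n|\le K.
 \label{eq:window}
\end{equation}
The constant $C$ depends only on $s$ and $B$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:coupling}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
 a=\min\{\acov,\aosc,\asm,1/5\},\qquad K=\lceil T^{1-2a}\rceil,\qquad
 \delta=T^{-a}\sqrt{\log T}.
\]
Then $K\ge T^\alpha$, $\sqrt{K\log T}\le\sqrt{2T}\,\delta$, and
$T^{-1/2}\le T^{-a}\le C\delta$. For $s=\min\{p,4\}$, we have
$(s-2)/\{2(s+1)\}=\min\{\aosc,1/5\}\ge a$. By Assumptions~\ref{ass:noise}
and~\ref{ass:cov}, Lemma~\ref{lem:window} thus applies to
$Y_j=\bm u^\top\beps_j$, with $\sigma^2=\bm u^\top\bS\bm u$, for each fixed
$\bm u\in\R^d$.

\smallskip
\noindent\textit{Step 1: Brownian approximation of the noise.}
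Take $\bm u=\bG^{-\top}\btheta$. For $t\in[n,n+1]$, the bound
\eqref{eq:window} applies to both $X_n$ and $X_{n+1}$, and hence to their
convex combinations. The process $r\mapsto T^{-1/2}W(\sigma^2Tr)$ has the law
of $\btheta^\top\bZ_\star$. By \eqref{eq:coupling},
\begin{equation}
 \dP(\btheta^\top\bG^{-1}\bM_T,\btheta^\top\bZ_\star)\le C\delta.
 \label{eq:lead}
\end{equation}

\noindent\textit{Step 2: Oscillation of the noise.}
Take $\bm u$ to be a coordinate vector. If $|n-m|\le K$, then
\eqref{eq:window} compares both $X_n$ and $X_m$ with $W(\sigma^2n)$. Hence
$\Pp(\omega_K(X)>C\sqrt T\delta)\le CT^{-a}$. This statement involves only
the law of $X$, so it holds on the original probability space for each
coordinate of $\bU$. A union bound over the $d$ coordinates gives
\begin{equation}
 \Pp\bigl(\omega_K(\bU)>C\sqrt T\,\delta\bigr)\le CT^{-a}.
 \label{eq:osc}
\end{equation}

\noindent\textit{Step 3: Nonlinearity.}
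This step is the same as in \cite{LLZ}. Assumption~\ref{ass:field} gives
$\norm{\br_t}\le\max\{C_{\mathrm{sm}},C_{\mathrm{bd}}\delta_g^{-2}\}
\norm{\bDelta_t}^2$. By Assumption~\ref{ass:iter} and Minkowski's inequality,
the sum $R=\sum_{t=1}^T\norm{\br_t}$ satisfies
$(\E R^q)^{1/q}\le C\sum_{t=1}^T\eta_t\le CT^{1-\alpha}$. Markov's inequality
yields
\begin{equation}
 \Pp\bigl(R>\sqrt T\,T^{-\anl}\bigr)\le CT^{q(1/2-\alpha+\anl)}=CT^{-\anl}.
 \label{eq:nl}
\end{equation}

\noindent\textit{Step 4: Transfer to the SA path.}
By \eqref{eq:sa}, Lemma~\ref{lem:path} applies to
$\bN_n=\bU_n-\sum_{t=1}^n\br_t$. Here $\norm{\bN_n-\bU_n}\le R$ and
$\omega_K(\bN)\le\omega_K(\bU)+R$. Since both paths are affine between grid
points,
\[
 \norm{\bPhi_T-\bG^{-1}\bM_T}_\infty
 \le CT^{-1/2}\{\norm{\bDelta_1}+\omega_K(\bU)+R\}.
\]
By \eqref{eq:osc} and \eqref{eq:nl}, the right side is at most
$C(\delta+T^{-\anl})$ outside an event of probability at most
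$C(T^{-a}+T^{-\anl})$. Combining \eqref{eq:coupling}, \eqref{eq:lead}, and
the triangle inequality gives
\[
 \dP(\btheta^\top\bPhi_T,\btheta^\top\bZ_\star)\le C(\delta+T^{-\anl}).
\]
If $a$ equals $\acov$, $\aosc$, or $\asm$, this implies \eqref{eq:main}.
Otherwise $a=1/5<\asm$, so $\alpha<3/5$ and $\anl<\alpha-1/2<1/10$. Then
$\delta\le CT^{-\anl}$, and \eqref{eq:main} holds again.
\end{proof}

\section{Related Work}
\label{sec:related}

\subsection*{Functional limits and trajectory approximations}

The closest work is \cite{LLZ}, to which we owe the theorem, the comparison
with the noise path, and the treatment of the nonlinear remainder. That paper
also observes that the better balance of $\asm$ and $\anl$ has exponent
$q/\{2(3q+1)\}<1/6$. This is why capping $a$ at $1/5$ costs nothing. We know
of no other proof of the theorem. Expansion in matrix-product coefficients
goes back to Polyak and Juditsky \cite{PJ}. It also underlies the qualitative
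FCLT in \cite{LLZ23} and the almost sure Gaussian approximation in
\cite{Xie}. Strong approximations for constant step sizes are given in
\cite{KW,LLRW}.

\subsection*{Sample-path methods}

Deducing properties of SA from properties of the noise sequence is an old
idea. Kersting \cite{Kersting} approximated the Robbins--Monro process almost
surely by weighted sums of independent variables, and Pechtl \cite{Pechtl}
studied invariance principles for its arithmetic means. Wang, Chong, and
Kulkarni \cite{WCK} characterized convergence of averaged linear SA by
deterministic conditions on the noise. The devices in Lemma~\ref{lem:path}
are also familiar individually. Dividing by the step size and summing by
parts is standard for averaged iterates \cite{BM,Fort}, as is the Lyapunov
norm. The moving average is the Steklov mean of approximation theory. We are
not aware of an earlier statement of the inequality itself.

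\subsection*{Rates from the Skorokhod embedding}

The use of the embedding to obtain rates in the invariance principle goes
back at least to Rosenkrantz \cite{Ros}. See \cite{HH,Kub} for martingales.
Lemma~\ref{lem:window} follows this method, as does
\cite[Lemma~4.11]{LLZ}, and we claim no novelty for it. Comparing the
embedding clock with the sum of squared increments is a standard step in this
literature \cite{HB,HH}. Here it removes the need for an embedding that
preserves the original filtration.

\section{Conclusion}
\label{sec:conclusion}

We have derived the weak convergence rate of \cite{LLZ} from one
deterministic inequality and one classical coupling. In this argument,
algorithmic smoothing is the oscillation of the noise path over the memory
length of the recursion.

Lemma~\ref{lem:path} holds in every dimension and for arbitrary inputs. The
restrictions to scalar projections and to martingale noise enter only through
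Lemma~\ref{lem:window}. A quantitative coupling for vector-valued or
Markovian noise would therefore transfer to the SA path in the same way.
Finding the best rates in those settings remains to be done.

\appendix

\section{Auxiliary Proofs}

\subsection{Coupling on a window}
\label{app:coupling}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Apply Lemma~\ref{lem:embed}, and take $W(\tau_n)$ as the copy of $X_n$. The
sequences $D_j=Y_j^2-v_j$ and $D_j=\rho_j-(Y_j')^2$ are martingale
differences for $(\cF_j)$ and $(\cG_j)$, respectively. Both satisfy
$\E|D_j|^{s/2}\le C$, the first by Jensen's inequality and the second by
Lemma~\ref{lem:embed}. For either sequence, \eqref{eq:vbe} with $\nu=s/2$
gives
\begin{equation}
 \Pp\Bigl(\max_{n\le T}\Bigl|\sum_{j=1}^nD_j\Bigr|>K\Bigr)
 \le CTK^{-s/2}\le CT^{1-s/2+as}\le CT^{-a},
 \label{eq:clock}
\end{equation}
because $a(s+1)\le(s-2)/2$. By Markov's inequality,
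$\max_{n\le T}|\sum_{j\le n}v_j-\sigma^2n|$ exceeds $K$ with probability at
most $BT^{1-3a}/K\le BT^{-a}$. Together with \eqref{eq:clock} for the first
sequence, this shows that
\[
 \Pp\Bigl(\max_{n\le T}\Bigl|\sum_{j=1}^nY_j^2-\sigma^2n\Bigr|>2K\Bigr)
 \le CT^{-a}.
\]
The same bound holds for $(Y_j')$, which has the same law. Adding
\eqref{eq:clock} for the second sequence, we find that, with probability at
least $1-CT^{-a}$,
\begin{equation}
 \max_{n\le T}|\tau_n-\sigma^2n|\le3K.
 \label{eq:tau}
\end{equation}
Put $h=(3+\sigma^2)K$. By \eqref{eq:reflection} and a union bound, with
probability at least $1-2(T+1)T^{-2}$,
\begin{equation}
 \max_{0\le i\le T}\ \sup_{0\le v\le2h}|W(ih+v)-W(ih)|\le\sqrt{8h\log T}.
 \label{eq:modulus}
\end{equation}
Suppose that \eqref{eq:tau} and \eqref{eq:modulus} hold, and let $n$ and $t$
be as in \eqref{eq:window}. Then $|\tau_n-\sigma^2t|\le h$ and
$\sigma^2t\le hT$. Hence $\tau_n$ and $\sigma^2t$ lie in a common interval
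$[ih,(i+2)h]$ with $0\le i\le T$. It follows that
$|W(\tau_n)-W(\sigma^2t)|\le2\sqrt{8h\log T}$, which proves
\eqref{eq:window}.
\end{proof}

\subsection{Exactly linear recursions}
\label{app:linear}

This subsection is not needed for Theorem~\ref{thm:main}. Suppose in addition
that $\br_t=0$ for all $t$ and, as in \cite{LLZ}, that
$\E[\norm{\beps_t}^p\mid\cF_{t-1}]\le C$ almost surely. We show that
\eqref{eq:main} then holds without the term $T^{-\anl}$.

Take $a=\min\{\acov,\aosc,\asm\}<1/4$. Since $R=0$, the proof of the theorem
gives the bound $C\delta$ as soon as Lemma~\ref{lem:window} is available with
$s=p$. Only the case $p>4$ is new, and the restriction $s\le4$ was used only
in \eqref{eq:clock}. By Jensen's inequality and Lemma~\ref{lem:embed}, both
sequences $(D_j)$ now have uniformly bounded conditional moments of order
$p/2>2$. For such martingale differences, the Fuk--Nagaev inequality
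\cite[Corollary~2.5]{FGL} states that
\[
 \Pp\Bigl(\max_{n\le T}\Bigl|\sum_{j=1}^nD_j\Bigr|>x\Bigr)
 \le Ce^{-cx^2/T}+CTx^{-p/2},\qquad x>0,
\]
with $c>0$ independent of $T$ and $x$. At $x=K$, the right side is at most
$C\exp(-cT^{1-4a})+CT^{1-p/2+ap}\le CT^{-a}$. This replaces
\eqref{eq:clock} and proves the claim.

\end{document}
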